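# L-embedded Banach spaces are 1-Plichko and are unique preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Banach space is L-embedded if it is an $\ell_1$-summand of its bidual. We prove that every L-embedded space has a commutative 1-projectional skeleton. This was known for preduals of von Neumann algebras, JBW\*-algebras and JBW\*-triples, by proofs that depend on the algebraic structure. Our proof uses only the norm. We deduce that every space isomorphic to a subspace of an L-embedded space is the strongly unique predual of its dual. This solves a problem from the monograph of Harmand, Werner and Werner, which Pfitzner had settled for separable spaces. We also prove Pfitzner's conjecture on property (X) for nonseparable L-embedded spaces.

## 1. Introduction

Banach spaces are real or complex. A Banach space $X$ is *L-embedded* if there is a linear projection $\pi$ of $X^{**}$ onto $X$ such that
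$$\|u\|=\|\pi u\|+\|u-\pi u\|\qquad(u\in X^{**}).$$
Examples include reflexive spaces, $L^1$-spaces, preduals of von Neumann algebras and of JBW\*-triples, $H^1$, $L^1/H^1_0$, duals of M-embedded spaces, and subspaces of $L^1$ whose unit ball is closed in measure. See [HWW, Chapter IV].

### Previous results

**Decomposition into separable pieces.** A *1-projectional skeleton* on $X$ is a family $(P_s)$ of norm-one projections, indexed by a directed set, with the following properties:

- the ranges $P_sX$ are separable and cover $X$;
- $P_sP_t=P_tP_s=P_s$ for $s\le t$;
- every increasing sequence $(s_n)$ has a supremum $s$, and $P_sX=\overline{\bigcup_nP_{s_n}X}$.

The skeleton *induces* the subspace $\bigcup_sP_s^*X^*$. A *$\Sigma$-subspace* of $X^*$ is the space of all functionals that are countably supported on a fixed linearly dense set $G\subset X$. The space $X$ is *1-Plichko* if $X^*$ has a 1-norming $\Sigma$-subspace, or equivalently if $X$ has a commutative 1-projectional skeleton [Ku]. It is *weakly Lindelöf determined* (WLD) if $X^*$ itself is a $\Sigma$-subspace.

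Haagerup proved that preduals of von Neumann algebras have the separable complementation property [GGMS, Theorem IX.1]. Kalenda [Ka2] proved that they are 1-Plichko in the semifinite case. Bohata, Hamhalter and Kalenda proved this for all von Neumann algebras [BHK1], and then for JBW- and JBW\*-algebras [BHK2]. The most general result in this line, obtained with Peralta and Pfitzner, covers preduals of JBW\*-triples [BHKPP]. Its proof rests on the Horn–Neher structure theory.

**Uniqueness of preduals.** A Banach space $W$ is a *strongly unique predual* if every surjective linear isometry $W^*\to Z^*$ is the adjoint of a surjective isometry $Z\to W$. The classical uniqueness theorems of Grothendieck ($L^1$), Sakai (von Neumann algebras), Ando ($L^1/H_0^1$), and Barton–Timoney and Horn (JBW\*-triples) all concern L-embedded spaces. See [Go] and the introduction of [Pf].

Call a family $(f_i)_{i\in I}$ in $W^*$ *wuC* if $\sum_i|f_i(w)|<\infty$ for every $w\in W$, and write $\sum_i^*f_i$ for its pointwise sum. Call $u\in W^{**}$ *completely additive* if
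$$u\Big({\sum_i}^{*}f_i\Big)=\sum_iu(f_i)$$
for all wuC families, and *countably additive* if this holds for all countable ones. The space $W$ has *property (X)* if every countably additive $u$ belongs to $W$. Godefroy and Talagrand [GT] introduced this property and showed that it implies uniqueness of the predual.

The question whether L-embedded spaces are unique preduals and have property (X) is posed in [HWW, Problem, p. 123]. The best general answer has been the following.

**Pfitzner's theorem** [Pf]. *Every separable L-embedded space has property (X).*

Separability cannot simply be omitted. Say that a set $\Gamma$ *carries a diffuse measure* if there is a countably additive probability on all subsets of $\Gamma$ that vanishes on singletons. This means that $|\Gamma|$ is at least as large as some real-valued measurable cardinal. Edgar [Ed] showed that $\ell_1(\Gamma)$ fails (X) exactly for such $\Gamma$, and Neufang [Ne] obtained the corresponding result for von Neumann algebra preduals. Pfitzner conjectured that these copies of $\ell_1(\Gamma)$ are the only obstruction in any L-embedded space [Pf, Remark 3 of the arXiv version].

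### New results

For a linear subspace $E\subset X$ put
$$\lambda_E(x)=\inf_{y\in E}\big(\|x+y\|-\|y\|\big).$$
Thus $\|x\|-\lambda_E(x)\ge 0$ measures how far $x$ is from being $\ell_1$-orthogonal to $E$. Let $D(X)$ be the set of those $f\in X^*$ for which there are a separable subspace $E\subset X$ and a constant $C\ge0$ with
$$|f(x)|\le C\big(\|x\|-\lambda_E(x)\big)\qquad(x\in X).\tag{1}$$
For example, if $X=\ell_1(\Gamma)$ and $E=\ell_1(A)$, then $\|x\|-\lambda_E(x)=2\|x1_A\|$. So $D(\ell_1(\Gamma))$ consists of the countably supported elements of $\ell_\infty(\Gamma)$.

**Theorem A.** *Every L-embedded space $X\neq\{0\}$ is 1-Plichko. More precisely, $D(X)$ is a 1-norming $\Sigma$-subspace of $X^*$, and it is induced by a commutative 1-projectional skeleton whose ranges are L-embedded.*

In particular, every separable subspace of $X$ lies in a separable, L-embedded, 1-complemented subspace. By the theory of 1-Plichko spaces [Ka1, HMVZ], $X$ also has a countably 1-norming Markushevich basis and an equivalent locally uniformly rotund norm.

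**Theorem B.** *Let $W$ be isomorphic to a closed subspace of an L-embedded space. Then every completely additive element of $W^{**}$ belongs to $W$, and $W$ is a strongly unique predual.*

Theorem B has no restriction on density and no set-theoretic hypothesis. It applies even when (X) fails.

**Theorem C.** *Let $X$ be L-embedded.*

*(a) $X$ is WLD if and only if it contains no isomorphic copy of $\ell_1(\omega_1)$, if and only if it contains no complemented copy of $\ell_1(\omega_1)$.*

*(b) The following are equivalent:*

1. *$X$ has property (X).*
2. *Every weak\* sequentially continuous element of $X^{**}$ belongs to $X$.*
3. *$X$ contains no copy of $\ell_1(\Gamma)$ with $\Gamma$ carrying a diffuse measure.*
4. *$X$ contains no complemented copy of such an $\ell_1(\Gamma)$.*

Part (b) proves Pfitzner's conjecture. Part (a) is the Banach space form of the $\sigma$-finiteness criterion in [BHK1, BHK2, BHKPP]. In those papers the WLD preduals are even weakly compactly generated. Section 6 shows that this does not extend to all L-embedded spaces.

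We also prove that every ideal in an L-embedded space is L-embedded (Corollary 2.2), a question recorded as open in [RZ, Section 5].

The main idea is that, for a sufficiently rich separable subspace $Y$, the function $b\mapsto\lambda_Y(x-b)$ has a unique maximizer on $Y$, and this maximizer depends linearly on $x$. The subspaces $Y$ come from elementary submodels, as in [Ku, BHK2]. Apart from standard facts, the proofs of Theorems A–C use only Pfitzner's theorem, which is needed for B and C(b).

## 2. Subspaces preserved by the L-projection

From now on $X\ne\{0\}$ is L-embedded and $D=D(X)$. We write $fT$ for $f\circ T$, and $F_\perp$ for the annihilator in $X$ of a set $F\subset X^*$. Put $\rho(u)=\|u-\pi u\|$. Then
$$\|u-x\|=\|\pi u-x\|+\rho(u)\qquad(u\in X^{**},\ x\in X).\tag{2}$$
If $K\subset X$ is convex and $u$ lies in its weak\* closure in $X^{**}$, the separation theorem gives
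$$\operatorname{dist}(y,K)\le\|u-y\|\qquad(y\in X).\tag{3}$$

**Lemma 2.1.** *Let $Y\subset X$ be a closed subspace. Suppose that for each $a\in X$ there is $v\in Y^{\perp\perp}$ with $\|v-y\|\le\|a-y\|$ for all $y\in Y$. Then $\pi(Y^{\perp\perp})=Y$. In particular, $Y$ is L-embedded.*

*Proof.* Let $u\in Y^{\perp\perp}$ and $a=\pi u$, and suppose that $a\notin Y$. Goldstine's theorem in the span of $Y$ and $a$ gives nets $y_j\in Y$ and scalars $c_j$ such that
$$y_j-c_ja\to u-a\ \text{ weak*},\qquad \|y_j-c_ja\|\le\rho(u).$$
Applying a functional that vanishes on $Y$ and equals $1$ at $a$, we get $c_j\to1$. Hence $y_j\to u$ weak\* and $\limsup_j\|a-y_j\|\le\rho(u)$.

Choose $v$ for $a$ as in the hypothesis. By (2),
$$\|\pi v-y_j\|+\rho(v)\le\|a-y_j\|.$$
Weak\* lower semicontinuity of the norm gives $\|\pi v-u\|+\rho(v)\le\rho(u)$. By (2) again,
$$\|\pi v-a\|+\rho(u)+\rho(v)\le\rho(u).$$
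Thus $a=v\in X\cap Y^{\perp\perp}=Y$, a contradiction. Therefore $\pi$ restricts to an L-projection of $Y^{\perp\perp}=Y^{**}$ onto $Y$. ∎

A closed subspace $Y$ is an *ideal* if $Y^\perp$ is the kernel of a contractive projection on $X^*$. The adjoint of that projection restricts to a contraction $T:X\to Y^{\perp\perp}$ that fixes $Y$.

**Corollary 2.2.** *Every ideal in an L-embedded space is L-embedded and 1-complemented.*

*Proof.* Apply Lemma 2.1 with $v=Ta$. The projection is $\pi T$. ∎

## 3. The projections

### Models

Fix a regular cardinal $\theta$ so large that $H(\theta)$ contains $X$, $X^*$, the space of operators on $X$, all their subsets, all scalar functions on these sets, and all sequences of operators of length at most $|X|+1$.

A *model* is an elementary submodel $M$ of $(H(\theta),\in)$ such that $|M|\le|X|$ and $X$, with its Banach space structure, belongs to $M$. Put
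$$X_M=\overline{X\cap M}.$$
This is a closed linear subspace. We use the following standard facts.

**(M1)** Objects definable in $H(\theta)$ from elements of $M$ belong to $M$. In particular $D\in M$. A countable element of $M$ is a subset of $M$. Hence a separable subspace $E\in M$ is contained in $X_M$.

**(M2)** Every countable subset of $H(\theta)$ is contained in a countable model. If that subset lies in a model $M$, the countable model can be chosen inside $M$. The union of an increasing sequence of models is a model, and some model contains $X$ as a subset. Every model $M$ of uncountable cardinality $\kappa$ has a *filtration*: a continuous increasing chain of models $(M_\alpha)_{\alpha\le\kappa}$ with $M_\kappa=M$ and $|M_\alpha|<\kappa$ for $\alpha<\kappa$. One may require $M_0$ to contain a given element of $M$.

**(M3)** Let $A\in M$, let $\varphi_1,\dots,\varphi_k\in M$ be scalar functions on $A$, and let $\varepsilon>0$. For every $a\in A$ there is $a'\in A\cap M$ with $|\varphi_j(a')-\varphi_j(a)|<\varepsilon$ for all $j$.

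To obtain (M3), enclose the values $\varphi_j(a)$ in small rational intervals or discs and use elementarity.

**Lemma 3.1.** *For every model $M$ we have $\pi(X_M^{\perp\perp})=X_M$. In particular, $X_M$ is L-embedded.*

*Proof.* Fix $a\in X$. For each finite set $F$ with $0\in F\subset X\cap M$ and each $0<\varepsilon<1$, (M3) gives $a_{F,\varepsilon}\in X\cap M$ with
$$\|a_{F,\varepsilon}-y\|<\|a-y\|+\varepsilon\qquad(y\in F).$$
A weak\* cluster point of this bounded net satisfies the hypothesis of Lemma 2.1. ∎

### Generic sequences

Fix a countable model $N$, and enumerate $X\cap N=\{y_1,y_2,\dots\}$. Call a sequence $(x_n)$ in $X\cap N$ *generic for* $x\in X$ if, for every $n$,
$$\big|\,\|tx_n+y\|-\|tx+y\|\,\big|\le2^{-n}\qquad(t\in[0,1],\ y\in K_n),\tag{4}$$
where
$$K_n=\Big\{\sum_{i<n}\alpha_ix_i+\sum_{k\le n}\beta_ky_k:\ \alpha_i,\beta_k\in[-1,1]\Big\}.$$
Such a sequence is bounded. The definition is suggested by coheir sequences in model theory.

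Generic sequences are constructed recursively by (M3). Indeed, suppose $x_1,\dots,x_{n-1}$ have been chosen. To obtain (4), it suffices to require $\|x_n\|<\|x\|+1$ together with the estimate (4), with error $2^{-n-1}$, on a sufficiently fine finite net of the compact set $[0,1]\times K_n$. The net can be chosen with rational coefficients, so these conditions involve finitely many functions from $N$.

The construction leaves the following freedom.

- If $x\in A\in N$ and $A\subset X$, all $x_n$ can be chosen in $A$.
- At step $n$ we can also make $\varphi(x_n)$ arbitrarily close to $\varphi(x)$ for finitely many further functions $\varphi\in N$. These may depend on the earlier choices.
- By applying (M3) in $X\times X$, we can make $(x_n)$, $(x_n')$ and $(x_n+x_n')$ simultaneously generic for $x$, $x'$ and $x+x'$.

Note that $\lambda_E$ is 1-Lipschitz, decreases as $E$ increases, and satisfies $\lambda_E(\alpha x)=|\alpha|\lambda_E(x)$. Hence
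$$\|tx+y\|\ge t\lambda_E(x)+\|y\|\qquad(t\ge0,\ y\in E).\tag{5}$$

**Proposition 3.2.** *Let $u\in X^{**}$ be a weak\* cluster point of a sequence generic for $x$. Then $\pi u\in X_N$, $\|u\|\le\|x\|$, and*
$$\lambda_{X_N}(x-b)=\rho(u)-\|\pi u-b\|\qquad(b\in X_N).\tag{6}$$

*Proof.* Write $Y=X_N$. Lemma 3.1 gives $\pi u\in Y$. By (4), $\|x_n-y_k\|\to\|x-y_k\|$ for every $k$. Hence $\|u-y\|\le\|x-y\|$ for all $y\in Y$, and in particular $\|u\|\le\|x\|$. For $b,y\in Y$ we get
$$\|x-b+y\|\ge\rho(u)+\|\pi u-b+y\|\ge\rho(u)-\|\pi u-b\|+\|y\|.$$
This proves "$\ge$" in (6).

For the converse, fix $b,y\in X\cap N$ and take $m$ so large that $b,y\in\{y_1,\dots,y_m\}$. Let $w=\sum_{i=m}^nt_ix_i$ be a convex combination. We replace its terms by $b$ one at a time. Put
$$w_l=\sum_{i=m}^lt_ix_i+\Big(\sum_{i=l+1}^nt_i\Big)b\qquad(m-1\le l\le n),$$
so that $w_{m-1}=b$ and $w_n=w$. For $m\le l\le n$ the vector $k_l=w_l-y-t_lx_l$ lies in $K_l$, and
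$$t_lx+k_l=t_l(x-b)+(w_{l-1}-y).$$
By (4) and (5),
$$\|w_l-y\|\ge\|t_lx+k_l\|-2^{-l}\ge t_l\lambda_Y(x-b)+\|w_{l-1}-y\|-2^{-l}.$$
Summing over $l$ gives
$$\|w-y\|\ge\lambda_Y(x-b)+\|b-y\|-2^{1-m}.$$
Apply (3) to $\operatorname{conv}\{x_i:i\ge m\}$ and let $m\to\infty$. This yields
$$\|u-y\|\ge\lambda_Y(x-b)+\|b-y\|.$$
By continuity, this holds for all $b,y\in Y$. Taking $y=\pi u$ proves "$\le$" in (6). ∎

By (6), the function $b\mapsto\lambda_{X_N}(x-b)$ has a unique maximizer on $X_N$. **Denote this maximizer by $P_Nx$.** Thus $P_Nx=\pi u$ for every cluster point $u$ of every sequence generic for $x$.

**Proposition 3.3.** *Let $N$ be a countable model.*

*(a) $P_N$ is a linear projection of norm one onto $X_N$.*

*(b) $fP_N\in D$ for every $f\in X^*$.*

*(c) If $f\in X^*\cap N$ and $x\in X$, then $|f(x-P_Nx)|\le\|f\|\,(\|x\|-\|P_Nx\|)$.*

*(d) If $Y\in N$ is a closed subspace with $\pi(Y^{\perp\perp})=Y$, then $P_NY\subset Y$.*

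*(e) If $f\in D\cap N$, then $fP_N=f$.*

*Proof.* For $u$ as in Proposition 3.2,
$$\|P_Nx\|+\rho(u)=\|u\|\le\|x\|.\tag{7}$$

(a) Homogeneity follows from the definition of $P_Nx$ as a maximizer. For additivity, take sequences simultaneously generic for $x$, $x'$ and $x+x'$, take weak\* limits along one free ultrafilter, and use the linearity of $\pi$. By (7), $P_N$ is contractive. If $x,b\in X_N$, then $\lambda_{X_N}(x-b)=-\|x-b\|$. So $P_N$ fixes $X_N$.

(b) By (6), $\lambda_{X_N}(x)=\rho(u)-\|P_Nx\|$. Together with (7), this gives
$$2\|P_Nx\|\le\|x\|-\lambda_{X_N}(x).$$
Thus $fP_N$ satisfies (1) with $E=X_N$.

(c) Choose the generic sequence so that $f(x_n)\to f(x)$. Then
$$|f(x-P_Nx)|=|(u-\pi u)(f)|\le\|f\|\rho(u),$$
and (7) applies.

(d) For $x\in Y$, choose the generic sequence in $Y$. Then $P_Nx=\pi u\in Y$.

(e) By elementarity, (1) holds for $f$ with some constant $C$ and some separable subspace $E\in N$. By (M1), $E\subset X_N$. Let $z\in\ker P_N$ and $r=\lambda_{X_N}(z)$. We must show that $f(z)=0$.

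Construct a sequence $(z_n)$ generic for $z$. At step $n$, the subspace $E_n=\operatorname{span}(E\cup\{z_1,\dots,z_{n-1}\})$ belongs to $N$ and is contained in $X_N$. So the function $\lambda_{E_n}$ belongs to $N$, and $\lambda_{E_n}(z)\ge r$. We may therefore require
$$|f(z_n)-f(z)|<2^{-n},\qquad\lambda_{E_n}(z_n)>r-2^{-n}.$$
Let $w=\sum_{i=m}^nt_iz_i$ be a convex combination and let $y\in E$. Removing the terms from last to first by (5), we obtain
$$\|w+y\|\ge\sum_{i=m}^nt_i\lambda_{E_i}(z_i)+\|y\|\ge r-2^{-m}+\|y\|.$$
Hence $\lambda_E(w)\ge r-2^{-m}$.

Let $u$ be a weak\* cluster point of $(z_n)$. Since $\pi u=P_Nz=0$, formula (6) gives $\|u\|=\rho(u)=r$. By (3), for each $m$ we can choose $w$ as above with $\|w\|<r+2^{-m}$. Then (1) yields
$$|f(z)|\le2^{-m}+|f(w)|\le2^{-m}+C\,2^{1-m}.$$
Let $m\to\infty$. ∎

## 4. Proof of Theorem A

The set $D$ is a linear subspace, since (1) persists when $E$ is enlarged. It is 1-norming: if a norm-one functional $f$ norms $x$ and $N$ is a countable model containing $x$, then $fP_N\in D$ also norms $x$.

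**Lemma 4.1.** *Let $M$ be a model and let $F\in M$ be a linear subspace of $X^*$. Then $X_M\cap(F\cap M)_\perp\subset F_\perp$. In particular, $X_M\cap(D\cap M)_\perp=\{0\}$.*

*Proof.* Let $B_F$ be the unit ball of $F$. For $y\in X\cap M$, (M3) gives
$$\sup_{f\in B_F}|f(y)|=\sup_{f\in B_F\cap M}|f(y)|.$$
Both sides are 1-Lipschitz in $y$, so the equality holds on $X_M$. ∎

By this lemma and Proposition 3.3(e), $\ker P_N=(D\cap N)_\perp$ for every countable model $N$. Comparing ranges and kernels gives $P_NP_{N'}=P_{N'}P_N=P_N$ for countable models $N\subset N'$.

**Lemma 4.2.** *Let $\mathcal N$ be a directed family of countable models that is closed under unions of increasing sequences. Let $(x_N)_{N\in\mathcal N}$ be vectors with $P_Nx_{N'}=x_N$ whenever $N\subseteq N'$. Then the net $(x_N)$ converges in norm to some $x$, and $P_Nx=x_N$ for all $N\in\mathcal N$.*

*Proof.* If $(N_k)$ increases with union $N$, then $\bigcup_kX_{N_k}$ is dense in $X_N$. Hence $x_{N_k}=P_{N_k}x_N\to x_N$. If the net were not Cauchy, we could choose an increasing sequence with $\inf_k\|x_{N_{k+1}}-x_{N_k}\|>0$, which is impossible. The last assertion follows by passing to the limit in $P_Nx_{N'}=x_N$. ∎

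For an arbitrary model $M$, Lemma 4.2 allows us to define
$$P_Mx=\lim_NP_Nx,$$
where $N$ runs through the countable models contained in $M$. This is a linear contraction into $X_M$, and $fP_M=f$ for $f\in D\cap M$. By Lemma 4.1, $P_M$ is the projection onto $X_M$ along $(D\cap M)_\perp$. Consequently
$$P_MP_{M'}=P_{M'}P_M=P_M\qquad(M\subset M').\tag{8}$$
Passing to the limit in Proposition 3.3(c) gives
$$|f(x-P_Mx)|\le\|f\|\,(\|x\|-\|P_Mx\|)\qquad(f\in X^*\cap M,\ x\in X).\tag{9}$$

Given a filtration $(M_\alpha)_{\alpha\le\kappa}$, write $P_\alpha=P_{M_\alpha}$. At a limit ordinal $\delta$, the union $\bigcup_{\alpha<\delta}X_{M_\alpha}$ is dense in $X_{M_\delta}$. Together with (8), this shows that $\alpha\mapsto P_\alpha x$ is norm continuous on $[0,\kappa]$ for each $x$.

We now turn to commutativity. That it is governed by the invariance of $D$ under the projections with nonseparable range is an idea of Kalenda [Ka3]. Here the invariance comes from Lemma 3.1.

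**Lemma 4.3.** *Let $M$ be a model. If $N$ is a countable model with $P_M\in N$, then $P_MP_N=P_NP_M$. Moreover, $fP_M\in D$ for every $f\in D$.*

*Proof.* The range $X_M$ of $P_M$ belongs to $N$. It is $P_N$-invariant by Lemma 3.1 and Proposition 3.3(d).

Let $F=D\cap(\ker P_M)^\perp$. Then $F\in N$, and $F_\perp=\ker P_M$ because $D\cap M\subset F$. If $x\in\ker P_M$ and $f\in F\cap N$, then $f(P_Nx)=f(x)=0$. By Lemma 4.1, $P_Nx\in F_\perp$. Thus $P_N$ preserves both the range and the kernel of $P_M$, so the two projections commute.

Given $f\in D$, choose $N$ containing $f$ and $P_M$. Then $fP_M=fP_NP_M=(fP_M)P_N\in D$. ∎

**Lemma 4.4.** *For every filtration and every $f\in D$, the set $\{\beta<\kappa:fP_{\beta+1}\ne fP_\beta\}$ is countable.*

*Proof.* Let $N$ be a countable model containing $f$ and the sequence $(P_\alpha)_{\alpha\le\kappa}$. We show that the set is contained in $N$.

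Let $\beta<\kappa$ with $\beta\notin N$. Since $\kappa\in N$, there is a least ordinal $\delta\in N$ above $\beta$, and $\delta\le\kappa$. It is a limit ordinal, because $N$ contains the predecessor of each of its successor ordinals. Put $\sigma=\sup(N\cap\delta)$. Then $\sigma\le\beta<\beta+1<\delta$.

By Lemma 4.3, $P_N$ commutes with $P_\delta$ and with each $P_\alpha$ for $\alpha\in N\cap\delta$. By continuity it also commutes with $P_\sigma$.

Let $y\in X\cap N$ and let $\varepsilon>0$ be rational. There is $\alpha<\delta$ such that $\|P_\gamma y-P_\delta y\|<\varepsilon$ whenever $\alpha\le\gamma\le\delta$. By elementarity we can take $\alpha\in N$, and then $\gamma=\sigma$ is allowed. Hence $P_\sigma y=P_\delta y$, and so $P_\sigma P_N=P_\delta P_N$. Since $f=fP_N$,
$$fP_\delta=fP_\delta P_N=fP_\sigma P_N=fP_\sigma .$$
Composing on the right with $P_\beta$ and with $P_{\beta+1}$ gives $fP_\beta=fP_\sigma=fP_{\beta+1}$. ∎

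*Proof of Theorem A.* We claim that for every model $M$ there is a linearly dense set $G_M\subset X_M$ on which each $f\in D$ is countably supported. We use induction on $|M|$.

For countable $M$, take $G_M=X\cap M$. Otherwise take a filtration and put
$$G_M=G_{M_0}\cup\bigcup_{\alpha<\kappa}(P_{\alpha+1}-P_\alpha)\,G_{M_{\alpha+1}}.$$
By induction on $\alpha\le\kappa$, the closed span of $G_M$ contains every $X_{M_\alpha}$. Let $f\in D$. By Lemma 4.4, only countably many of the functionals $f(P_{\alpha+1}-P_\alpha)$ are nonzero. Each of them belongs to $D$ by Lemma 4.3, and so is countably supported on $G_{M_{\alpha+1}}$. This proves the claim.

Take a model $M\supset X$ and put $G=G_M$. Let $N$ be a countable model with $G\in N$. The support in $G$ of any $f\in D\cap N$ is a countable element of $N$, hence a subset of $N$. Therefore
$$P_Ng=g\quad(g\in G\cap N),\qquad P_Ng=0\quad(g\in G\setminus N).\tag{10}$$
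If $f\in X^*$ is countably supported on $G$, choose such an $N$ containing its support. Then $f=fP_N\in D$ by (10). So $D$ is exactly the $\Sigma$-subspace determined by $G$.

By (M2) and (8), the projections $P_N$, indexed by the countable models with $G\in N$, form a 1-projectional skeleton. They commute by (10), their ranges are L-embedded by Lemma 3.1, and they induce $D$ by Proposition 3.3(b) and (e). ∎

## 5. Proofs of Theorems B and C

Inequality (9) telescopes along a filtration. This produces transfinite wuC families.

**Lemma 5.1.** *Let $V$ be a linear subspace with $D\subset V\subsetneq X^*$. There is a wuC family $(f_\alpha)_{\alpha<\kappa}$ in $V$ such that:*

*(i) $\sum^*_\alpha f_\alpha\notin V$;*

*(ii) for every $\varepsilon>0$, $X$ contains a complemented copy of $\ell_1(A_\varepsilon)$, where $A_\varepsilon=\{\alpha:\|f_\alpha\|>\varepsilon\}$.*

*Proof.* Fix $f\in X^*\setminus V$. Among the models $M$ with $f\in M$ and $fP_M\notin V$, choose one of least cardinality $\kappa$. Such models exist because $P_M=I$ when $X\subset M$. By Proposition 3.3(b), $\kappa$ is uncountable.

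Take a filtration of $M$ with $f\in M_0$. Put $Q_\alpha=P_{\alpha+1}-P_\alpha$ and $f_\alpha=fQ_\alpha$. By minimality, $fP_\alpha\in V$ for all $\alpha<\kappa$, so $f_\alpha\in V$. Applying (9) to the model $M_\alpha$ and the vector $P_{\alpha+1}x$ gives
$$|f_\alpha(x)|\le\|f\|\,(\|P_{\alpha+1}x\|-\|P_\alpha x\|).$$
The function $\alpha\mapsto\|P_\alpha x\|$ is nondecreasing and bounded by $\|x\|$. Hence
$$\sum_{\alpha<\kappa}|f_\alpha(x)|\le\|f\|\,\|x\|.\tag{11}$$
Transfinite induction, using continuity at limit ordinals, shows that
$$\sum_{\alpha<\beta}f_\alpha(x)=f(P_\beta x)-f(P_0x)\qquad(\beta\le\kappa).$$
Thus $\sum_\alpha^*f_\alpha=fP_M-fP_0\notin V$, which is (i).

By (8), the $Q_\alpha$ are projections of norm at most $2$, and $Q_\alpha Q_\beta=0$ for $\alpha\ne\beta$. So for each $\alpha\in A_\varepsilon$ there is $x_\alpha\in Q_\alpha X$ with $\|x_\alpha\|\le2/\varepsilon$ and $f_\beta(x_\alpha)=\delta_{\alpha\beta}$ for all $\beta$. Define $S:\ell_1(A_\varepsilon)\to X$ by $Se_\alpha=x_\alpha$, and put $Tx=(f_\alpha(x))_{\alpha\in A_\varepsilon}$. By (11), $T$ is bounded from $X$ to $\ell_1(A_\varepsilon)$, and $TS$ is the identity. This proves (ii). ∎

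**Lemma 5.2.** *If $u\in X^{**}$ is countably additive, there is $x\in X$ such that $u-x$ vanishes on $D$.*

*Proof.* Let $N$ be a countable model. The functional $h\mapsto u(hP_N)$ on $X_N^*$ is countably additive, and $X_N$ is separable and L-embedded. By Pfitzner's theorem there is $x_N\in X_N$ with
$$u(fP_N)=f(x_N)\qquad(f\in X^*).$$
By (8), $P_Nx_{N'}=x_N$ whenever $N\subseteq N'$. Lemma 4.2, applied to the family of all countable models, gives $x\in X$ with $P_Nx=x_N$ for every $N$. Given $f\in D$, choose $N$ containing $f$. Then
$$u(f)=u(fP_N)=f(P_Nx)=f(x).\qquad∎$$

The next lemma adapts the Baire category method of Godefroy and Talagrand [GT, Go] to families of any cardinality.

**Lemma 5.3.** *Let $W$ and $Z$ be Banach spaces, and let $J:W^*\to Z^*$ be a surjective linear isometry. Then every element of $J^*(Z)\subset W^{**}$ is completely additive.*

*Proof.* Identify $Z$ with $J^*(Z)$, and let $K$ be $B_{W^{**}}$ with the weak\* topology. By Goldstine's theorem, both $B_W$ and $B_Z$ are dense in $K$.

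Let $(f_i)_{i\in I}$ be wuC and $f=\sum_i^*f_i$. By the closed graph theorem, $w\mapsto(f_i(w))_i$ is a bounded operator into $\ell_1(I)$. The function $h(u)=\sum_i|u(f_i)|$ is lower semicontinuous on $K$ and bounded on $B_W$, so it is bounded on $K$. Hence $\Phi(u)=\sum_iu(f_i)$ defines a bounded linear functional on $W^{**}$. On $W$ it is evaluation at $f$. Since $J$ is onto, on $Z$ it is evaluation at some $e\in W^*$.

By Baire's theorem, the points of continuity of the lower semicontinuous function $h$ are dense in $K$. Let $u_0$ be such a point. Given $\varepsilon>0$, choose a finite set $F\subset I$ with $\sum_{i\notin F}|u_0(f_i)|<\varepsilon$. The function $u\mapsto\sum_{i\notin F}|u(f_i)|$ is continuous at $u_0$, so it is less than $\varepsilon$ near $u_0$. It follows that $\Phi|_K$ is continuous at $u_0$.

Approaching $u_0$ from $B_W$ and from $B_Z$, we get $u_0(f)=\Phi(u_0)=u_0(e)$. Since such points $u_0$ are dense in $K$, we have $e=f$. Therefore $z(f)=\sum_iz(f_i)$ for every $z\in Z$. ∎

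*Proof of Theorem B.* First let $u\in X^{**}$ be completely additive. Take $x$ from Lemma 5.2. Then $s=u-x$ is completely additive and vanishes on $D$. If $s\ne0$, Lemma 5.1 with $V=\ker s$ gives a wuC family such that $s(f_\alpha)=0$ for all $\alpha$ but $s(\sum_\alpha^*f_\alpha)\ne0$. This is a contradiction, so $u\in X$.

Now let $j:W\to X$ be an isomorphic embedding, and let $u\in W^{**}$ be completely additive. The operator $j^*$ preserves wuC families and their sums, so $j^{**}u$ is completely additive. Hence
$$j^{**}u\in X\cap(jW)^{\perp\perp}=jW.$$
Since $j^{**}$ is injective, $u\in W$.

Finally, let $J:W^*\to Z^*$ be a surjective linear isometry. By Lemma 5.3 and the preceding paragraph, $J^*(Z)\subset W$. This closed subspace separates the points of $W^*$, so it equals $W$. Thus $J^*|_Z$ is an isometry of $Z$ onto $W$, and its adjoint is $J$. ∎

*Proof of Theorem C.* (a) Subspaces of WLD spaces are WLD, and $\ell_1(\omega_1)$ is not WLD [HMVZ, Chapter 5]. So a WLD space contains no copy of $\ell_1(\omega_1)$.

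Conversely, suppose that $X$ is not WLD. Then $D\ne X^*$ by Theorem A. Apply Lemma 5.1 with $V=D$. A $\Sigma$-subspace is weak\* sequentially closed, so (i) forces uncountably many $f_\alpha$ to be nonzero. Hence some $A_{1/n}$ is uncountable, and (ii) gives a complemented copy of $\ell_1(\omega_1)$.

(b) The implication $1\Rightarrow2$ holds because a weak\* sequentially continuous functional is countably additive. The implication $3\Rightarrow4$ is trivial.

For $2\Rightarrow3$ we use the standard argument (compare [Ed]). Suppose that $(x_\gamma)_{\gamma\in\Gamma}$ is equivalent to the unit vector basis of $\ell_1(\Gamma)$ and that $\nu$ is a diffuse probability on all subsets of $\Gamma$. Let $Y$ be the closed span of the $x_\gamma$, and put
$$u(f)=\int_\Gamma f(x_\gamma)\,d\nu(\gamma)\qquad(f\in X^*).$$
Then $u\in Y^{\perp\perp}$, and $u$ is weak\* sequentially continuous by dominated convergence. As an element of $Y^{**}$, it vanishes on every coordinate functional and equals $1$ on the summing functional. Hence $u\notin Y=X\cap Y^{\perp\perp}$, so condition 2 fails.

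For $4\Rightarrow1$, suppose that (X) fails. By Lemma 5.2 there is a nonzero countably additive $s\in X^{**}$ that vanishes on $D$. Apply Lemma 5.1 with $V=\ker s$, and put
$$\mu(A)=s\Big({\sum_{\alpha\in A}}^{*}f_\alpha\Big)\qquad(A\subset\kappa).$$
For pairwise disjoint sets $B_n\subset\kappa$, the functionals $\sum^*_{\alpha\in B_n}f_\alpha$ form a wuC sequence whose sum is $\sum^*_{\alpha\in\bigcup_nB_n}f_\alpha$. Hence $\mu$ is a countably additive scalar measure on all subsets of $\kappa$. It vanishes on singletons, and
$$\mu\Big(\bigcup_nA_{1/n}\Big)=\mu(\kappa)\ne0.$$
So its variation $|\mu|$ is finite, vanishes on singletons, and is positive on some $A_{1/n}$. That set carries a diffuse measure, and Lemma 5.1(ii) shows that condition 4 fails. ∎

## 6. Sharpness

Theorem C(a) cannot be improved from WLD to weakly compactly generated (WCG).

**Proposition 6.1.** *There is an L-embedded WLD space that is not WCG.*

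*Proof.* Rosenthal [Ro] constructed a family of independent, mean-zero integrable random variables on a probability space whose closed span $R\subset L^1$ is not WCG. Let $Y=\operatorname{span}(R\cup\{1\})$. Then $Y$ is not WCG, because $R$ is complemented in it. It is WLD, being a subspace of the WCG space $L^1$.

A closed subspace of $L^1$ of a probability space is L-embedded if its unit ball is closed in measure [HWW, Theorem IV.3.5]. So let $y_n\in B_Y$ converge in measure to $y$. By Fatou's lemma, $\|y\|_1\le1$. It remains to show that $y\in Y$.

All $y_n$ lie in the closed span of $1$ and countably many of the independent variables, say $\xi_1,\xi_2,\dots$. Let $\mathbb E_m$ be the conditional expectation given $\xi_1,\dots,\xi_m$. Then $\mathbb E_my_n\in\operatorname{span}\{1,\xi_1,\dots,\xi_m\}$. After passing to a subsequence, we may assume that $\mathbb E_my_n\to z_m$ in norm for every $m$.

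The $z_m$ are the partial sums of a series $c+\sum_ka_k\xi_k$, and they are bounded in $L^1$. Since the $\xi_k$ are independent and have mean zero, the series converges in $L^1$ to some $z\in Y$. Each $y-z_m$ is the limit in measure of $y_n-\mathbb E_my_n$, so it is measurable with respect to $(\xi_k)_{k>m}$. Thus $y-z$ is tail measurable. By Kolmogorov's zero–one law it is constant, and $y\in Y$. ∎
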